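# The Euler–Boussinesq limit for ill-prepared data in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Březina and Mácha derived the Euler–Boussinesq system from dissipative measure-valued solutions of the complete Euler system, for well-prepared data in bounded domains and for ill-prepared data in exterior domains. We treat ill-prepared data in bounded domains, where sound neither disperses nor is damped. For a generic smooth domain, the limit holds for arbitrarily large acoustic data on the whole lifespan of the Euler–Boussinesq solution. For every smooth domain and every box, it holds on the lifespan of a resonant acoustic equation. In a cube this time is sharp: the limit can fail immediately afterwards.

## 1. Setting and results

### 1.1 The problem

Throughout, $\Omega\subset\mathbb R^3$ is a bounded connected $C^\infty$ domain or a rectangular box, and $F\in C^1(\overline\Omega)$. A vector field is *tangent* if its normal component vanishes on $\partial\Omega$.

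We consider a perfect gas with density $\rho$, momentum $m$, pressure $p=\rho\theta$ and entropy $s=\log(\theta^{c_v}/\rho)$. The Mach number is $\varepsilon$ and the Froude number is $\sqrt\varepsilon$. Put $\kappa=1/c_v$ and $\gamma=1+\kappa$. Rescaling the unknowns, $\varepsilon$ and $F$ by constants, we take the reference state to be $(\rho,p)=(1,1/\gamma)$. Its entropy is denoted by $\bar s$.

A *solution* means a renormalized dissipative measure-valued solution as in [BM, BF]. It consists of probability measures on $\{\rho\ge0,\ m\in\mathbb R^3,\ p\ge0\}$, parametrized by $(t,x)$ and with mean $\langle\cdot\rangle$, a defect $\mathcal D(t)\ge0$, and a matrix-valued measure $\mu$. For a.e. $t$,

$$\Big[\int\langle\rho\rangle\varphi\Big]_0^t=\int_0^t\!\!\int\langle\rho\rangle\partial_t\varphi+\langle m\rangle\cdot\nabla\varphi,\tag{1.1}$$

$$\Big[\int\langle m\rangle\cdot\boldsymbol\varphi\Big]_0^t=\int_0^t\!\!\int\Big\langle m\cdot\partial_t\boldsymbol\varphi+\frac{m\otimes m}\rho:\nabla\boldsymbol\varphi+\frac{p}{\varepsilon^2}\operatorname{div}\boldsymbol\varphi+\frac\rho\varepsilon\nabla F\cdot\boldsymbol\varphi\Big\rangle+\int_0^t\!\!\int\nabla\boldsymbol\varphi:d\mu,\tag{1.2}$$

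$$\Big[\int\langle\rho\chi(s)\rangle\varphi\Big]_0^t\ge\int_0^t\!\!\int\langle\rho\chi(s)\rangle\partial_t\varphi+\langle\chi(s)m\rangle\cdot\nabla\varphi\qquad(\varphi\ge0),\tag{1.3}$$

$$\Big[\int\Big\langle\frac{|m|^2}{2\rho}+\frac{c_vp}{\varepsilon^2}\Big\rangle\Big]_0^t+\mathcal D(t)=\frac1\varepsilon\int_0^t\!\!\int\langle m\rangle\cdot\nabla F,\qquad|\mu|([0,t]\times\overline\Omega)\le C_0\int_0^t\mathcal D.\tag{1.4}$$

Here $\boldsymbol\varphi$ is tangent, and $\chi$ is nondecreasing, concave and bounded above. By density, $C^1$ test functions are allowed. As in [BM], all quantities are assumed integrable and $C_0$ is independent of $\varepsilon$.

The initial data are Dirac masses at

$$p_{0,\varepsilon}=\tfrac1\gamma+\varepsilon(F+q_{0,\varepsilon}),\qquad\rho_{0,\varepsilon}=1+\varepsilon(F+q_{0,\varepsilon}-b_{0,\varepsilon}),\qquad m_{0,\varepsilon}=\rho_{0,\varepsilon}u_{0,\varepsilon},$$

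where

$$W_{0,\varepsilon}:=(q_{0,\varepsilon},u_{0,\varepsilon},b_{0,\varepsilon})\to W_0=(q_0,u_0,b_0)\ \text{ in }L^2,\qquad\varepsilon\|W_{0,\varepsilon}\|_\infty\to0.\tag{1.5}$$

The data hypotheses of [BM] imply (1.5). Adding a constant to $F$, we assume $\int q_0=0$. Let $u_0=U_0+v_0$ be the Helmholtz decomposition, with $v_0$ a gradient. The *acoustic datum* is $Z_0=(q_0,v_0,0)$. Well-prepared data are those with $Z_0=0$.

We assume that $(U,\beta)\in C^1([0,T_{\max})\times\overline\Omega)$ solves the Euler–Boussinesq system

$$\partial_tU+U\cdot\nabla U+\nabla\Pi=-\beta\nabla F,\qquad\operatorname{div}U=0,\qquad\partial_t\beta+U\cdot\nabla\beta=0,\tag{1.6}$$

with $U$ tangent and data $(U_0,b_0)$. We write $\overline W=(0,U,\beta)$. The variables of [BM] are $r=F-\beta$ and $\Theta=(\beta+\kappa F)/\gamma$.

### 1.2 Previously known results

* Březina and Mácha [BM] proved convergence to (1.6) for all $T<T_{\max}$, without a rate, in two cases: $\Omega$ bounded with $Z_0=0$, and $\Omega$ exterior.
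* Feireisl, Klingenberg and Markfelder [FKM] have the same dichotomy for isentropic measure-valued solutions. Feireisl and Novotný [FN] derived (1.6) from the Navier–Stokes–Fourier system in exterior domains. These ill-prepared results rely on dispersion.
* For ill-prepared data in smooth bounded domains, Secchi [Se] proved convergence of the solenoidal part of *classical barotropic* solutions, and Cheng [Ch] obtained the rate $O(\varepsilon)$. Alazard [Al] proved uniform bounds for classical non-isentropic solutions. These results hold on a time interval that shrinks as the data, including their acoustic part, grow.
* On the torus, Schochet [Sc] described the acoustic oscillations of classical solutions by an averaged equation. Masmoudi [Ma] combined this with a relative energy argument. Both work on the lifespan of the averaged equation.
* Chen, Vasseur, Wang and Yu [CVWY] realize every weak incompressible Euler flow on the torus as a low Mach limit of weak solutions, with no energy condition imposed.

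I know of no earlier result that reaches $T_{\max}$ for large ill-prepared data for the Euler equations in a bounded domain, or that identifies a sharp time of failure.

### 1.3 New results

Let $0<\omega_1\le\omega_2\le\dots$ be the square roots of the nonzero Neumann eigenvalues of $-\Delta$, with real orthonormal eigenfunctions $e_j$. Call $\Omega$ **nonresonant** if

$$\omega_i+\omega_j\ne\omega_k\quad\text{for all }i,j,k\ge1.$$

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$. The operator $L(q,u,b)=(\operatorname{div}u,\nabla q,0)$, with $u$ tangent, is skew-adjoint. Put $S(\tau)=e^{-\tau L}$.

The kernel of $L$ consists of the triples with $q$ constant and $u$ solenoidal and tangent. Its orthogonal complement has the orthonormal basis

$$\phi_j=2^{-1/2}\big(e_j,\nabla e_j/(i\omega_j),0\big),\qquad L\phi_j=i\omega_j\phi_j,\qquad j\in\mathbb Z\setminus\{0\},$$

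where $\omega_{-j}=-\omega_j$ and $e_{-j}=e_j$. Let $X^r$ be the space of real $Z=\sum z_j\phi_j$ with $\|Z\|_r^2=\sum|\omega_j|^{2r}|z_j|^2<\infty$. Finite sums are called *finite-mode*. Elliptic regularity (reflection, for a box) gives

$$\|Z\|_{H^k}\le C\|Z\|_k,\qquad k=0,1,2,3.\tag{1.7}$$

For smooth $\Omega$, the condition $Z_0\in X^3$ means that $q_0,v_0\in H^3$ and $v_0\cdot n=\partial_nq_0=\partial_n\operatorname{div}v_0=0$ on $\partial\Omega$.

We measure the distance from a solution to a triple $W=(q,u,b)$ by

$$d_\varepsilon(t;W)=\mathcal D(t)^{1/2}+\Big(\int\Big\langle\Big|\frac m{\sqrt\rho}-u\Big|^2\Big\rangle\Big)^{1/2}+\int\Big\langle\Big|\frac{p-1/\gamma}\varepsilon-F-q\Big|+\Big|\frac{\rho-1}\varepsilon-F-q+b\Big|\Big\rangle .$$

This is Lipschitz in $W\in L^2$, uniformly in $\varepsilon$. Let $Z(t)$ solve the resonant acoustic equation (3.4) below, with $Z(0)=Z_0$.

**Theorem 1 (convergence).** *For every family of solutions with data (1.5),*

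$$\Delta_\varepsilon(T):=\operatorname*{ess\,sup}_{0<t<T}\ d_\varepsilon\big(t;\overline W(t)+S(t/\varepsilon)Z(t)\big)\longrightarrow0\qquad(\varepsilon\to0)$$

*in each of the following cases.*

*(a) $\Omega$ is nonresonant, $Z_0\in X^{5/2}$, and $T<T_{\max}$.*

*(b) $Z_0\in X^3$ and $T<T_*$, where $T_*\le T_{\max}$ is the lifespan of $Z$ in $X^3$. One has $T_*\ge\min\{T_{\max},c(\Omega,\gamma)/\|Z_0\|_3\}$.*

*Suppose moreover that $\Omega,F,U,\beta$ are smooth, and that either $Z_0=0$, or $\Omega$ is nonresonant and $Z_0$ is finite-mode. Then, for $T<T_{\max}$ and small $\varepsilon$,*

$$\Delta_\varepsilon(T)\le C\big(\varepsilon+\|W_{0,\varepsilon}-W_0\|\big).\tag{1.8}$$

In particular, $\mathcal D\to0$ uniformly, and the solenoidal part of $\langle m/\sqrt\rho\rangle$ converges to $U$ in $L^\infty_tL^2_x$. By the Riemann–Lebesgue lemma, $S(t/\varepsilon)Z(t)\rightharpoonup0$ in space-time. So the velocity and the scaled density and pressure perturbations converge weakly to $U$, $F-\beta$ and $F$. The case $Z_0=0$ recovers the bounded-domain theorem of [BM].

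**Theorem 2 (nonresonance is generic).** *Let $\Omega_0$ be a smooth bounded connected domain. The embeddings $h:\overline\Omega_0\to\mathbb R^3$ for which $h(\Omega_0)$ is nonresonant form a dense $G_\delta$ subset of the space of all $C^\infty$ embeddings.*

Neither the condition on the domain nor a regularity condition on $Z_0$ can be dropped from Theorem 1(a). Call a solution *conservative* if it is a Dirac mass at bounded functions $(\rho,m,\rho^\gamma/\gamma)$, with $\rho\ge1/2$, $\mathcal D=0$ and $\mu=0$. This is an ordinary weak solution of the mass and momentum equations, with constant entropy and constant total energy.

**Theorem 3 (failure of the limit).** *Let $F=0$, $U_0=0$ and $b_0=0$, so that $\overline W\equiv0$ and $T_{\max}=\infty$.*

*(a) Let $\Omega=(0,\pi)^3$, $q_0=0$ and $u_0=(-\sin x_1,0,0)$. Then $T_*=4/(\gamma+1)$. For every $T>T_*$ there are conservative solutions satisfying (1.5) such that*

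$$m_\varepsilon\rightharpoonup\eta(t)\Psi(x)\quad\text{in }L^2((0,T)\times\Omega).$$

*Here $0\ne\Psi\in C_c^\infty(\Omega;\mathbb R^3)$ is solenoidal, and $\eta(t)>0$ for all $t\in(T_*,T]$.*

*(b) Let $\Omega$ be any smooth nonresonant domain and let $0\le r<1$. There is $Z_0\in X^r$ for which the same conclusion holds for every $T>0$, with $\eta>0$ on $(0,T]$.*

As in [BM], energy is balanced only in the integral form (1.4). No local energy balance is claimed in Theorem 3. The range $1\le r<5/2$ is left open.

## 2. A stability estimate uniform in $\varepsilon$

For $W=(q,u,b)$ and $W'=(q',u',b')$, define

$$B(W,W')=\big(u\cdot\nabla q'+\kappa q\operatorname{div}u',\ \ u\cdot\nabla u'+b\nabla q',\ \ u\cdot\nabla b'\big),$$

$$G_\varepsilon(W)=\partial_tW+\varepsilon^{-1}LW+B(W+\mathbf F,W+\mathbf F),\qquad\mathbf F=(F,0,0).$$

The equation $G_\varepsilon(W)=0$ is the complete Euler system written in terms of the Exner function and the potential temperature. In these variables the system is exactly quadratic. The next proof uses the relative energy of [BF, BM].

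**Lemma 1.** *There are $c,C>0$, depending only on $\Omega,\gamma,F,C_0,T$, with the following property. Let $W=(q,\tilde u,b)\in C^1([0,T]\times\overline\Omega)$ with $\tilde u$ tangent. Put $M=1+\|W\|_\infty$ and $g=G_\varepsilon(W)$. If $\varepsilon M+\varepsilon\|W_{0,\varepsilon}\|_\infty\le c$, then $d_\varepsilon(t;W(t))\le C(\Xi+\Xi^2)$ for a.e. $t<T$, where*

$$\Xi=e^{C(\|\nabla W\|_\infty+\varepsilon\|g\|_\infty)}\Big(\|W_{0,\varepsilon}-W(0)\|+\|g\|_{L^2((0,T)\times\Omega)}+\varepsilon M^2\Big).$$

*Proof.* **Comparison state.** Put

$$\varpi=1+\kappa\varepsilon(q+F),\qquad\tilde p=\varpi^{\gamma/\kappa}/\gamma,\qquad\tilde\theta=\varpi(1+\varepsilon b)/\gamma,\qquad\tilde\rho=\tilde p/\tilde\theta,$$

and let $\tilde s$ be the corresponding entropy. Then

$$\tilde p=\tfrac1\gamma+\varepsilon(F+q)+O(\varepsilon^2M^2),\qquad\tilde\rho=1+\varepsilon(F+q-b)+O(\varepsilon^2M^2),\tag{2.1}$$

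and $|\nabla\tilde\theta|\le C\varepsilon(1+|\nabla W|)$. With $D=\partial_t+\tilde u\cdot\nabla$ and $g=(g_1,g_2,g_3)$, the chain rule gives

$$\begin{aligned}
&D\tilde u+\varepsilon^{-2}\nabla\tilde p/\tilde\rho-\varepsilon^{-1}\nabla F=g_2,\\
&D\tilde p=-\gamma\tilde p\operatorname{div}\tilde u+\varepsilon\gamma\tilde p\,g_1/\varpi,\\
&D\tilde\theta=-\kappa\tilde\theta\operatorname{div}\tilde u+\varepsilon\tilde\theta\big(\kappa g_1/\varpi+g_3/(1+\varepsilon b)\big).
\end{aligned}\tag{2.2}$$

**Coercivity.** For small $c$, the initial entropy lies in $[\bar s-1,\bar s+1]$. Take $\varphi=1$ and $\chi(s)=\min\{s-\bar s+1,0\}$ in (1.3). This shows that $s\ge\bar s-1$ almost surely on $\{\rho>0\}$. Hence $\varsigma=\min\{s,\bar s+1\}$ is bounded there.

Write $m=\rho u$ (finite energy forces $m=0$ on vacuum) and $w=u-\tilde u$. Define

$$e=\tfrac12\rho|w|^2+\varepsilon^{-2}H,\qquad H=c_vp+\tilde p-\tilde\theta\rho(\varsigma-\tilde s)-(c_v+1)\tilde\theta\rho .$$

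Since $\varsigma\le s$,

$$H\ge\tilde\theta\Big(\rho\log\frac\rho{\tilde\rho}-\rho+\tilde\rho\Big)+c_v\rho\tilde\theta\Big(\frac\theta{\tilde\theta}-1-\log\frac\theta{\tilde\theta}\Big)\ge\tilde\theta(\sqrt\rho-\sqrt{\tilde\rho})^2+c_v\Big(\sqrt p-\sqrt{\rho\tilde\theta}\Big)^2 .$$

The resulting bound also holds at $\rho=0$. It follows that

$$(\sqrt\rho-\sqrt{\tilde\rho})^2+(\sqrt p-\sqrt{\tilde p})^2+\rho(\varsigma-\tilde s)^2\le CH.\tag{2.3}$$

For the third term, note that $\varsigma=s$ is Lipschitz near $(\tilde\rho,\tilde p)$. Away from that point, $\varsigma-\tilde s$ is bounded and $\rho$ is controlled by the first two terms.

**Relative energy inequality.** Combine (1.4) with:

* (1.2) tested by $\tilde u$;
* (1.3) tested by $\varepsilon^{-2}\tilde\theta$, with $\chi(s)=\varsigma$;
* (1.1) tested by $\frac12|\tilde u|^2-\varepsilon^{-2}\tilde\theta(c_v+1-\tilde s)$.

Using $d[\tilde\theta(c_v+1-\tilde s)]=d\tilde p/\tilde\rho-\tilde s\,d\tilde\theta$ and $\int\operatorname{div}(\tilde p\tilde u)=0$, we obtain

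$$\Big[\int\langle e\rangle\Big]_0^t+\mathcal D(t)\le\int_0^t\!\!\int\langle I\rangle+C\|\nabla\tilde u\|_\infty\int_0^t\mathcal D,$$

where

$$\begin{aligned}
I={}&-\rho w\cdot g_2-\rho w\otimes w:\nabla\tilde u-\varepsilon^{-2}\rho(\varsigma-\tilde s)w\cdot\nabla\tilde\theta\\
&+\varepsilon^{-2}\big[-(p-\tilde p)\operatorname{div}\tilde u+(1-\rho/\tilde\rho)D\tilde p-\rho(\varsigma-\tilde s)D\tilde\theta\big].
\end{aligned}$$

By (2.2), the square bracket equals

$$-\kappa H\operatorname{div}\tilde u+\varepsilon\,O\big((|\rho-\tilde\rho|+\rho|\varsigma-\tilde s|)\,|g|\big).$$

By (2.3), we have $\sqrt\rho\le C+C\varepsilon\sqrt e$, and

$$I\le C(1+|\nabla W|)e+C(1+\sqrt\rho)\sqrt e\,|g|\le C(1+|\nabla W|+\varepsilon|g|)\,e+|g|^2 .$$

Near $(\tilde\rho,\tilde p)$, the function $H$ is smooth and vanishes to second order. So (2.1) gives $\int e(0)\le C(\|W_{0,\varepsilon}-W(0)\|+\varepsilon M^2)^2$. Gronwall's lemma now yields $\int\langle e\rangle+\mathcal D\le C\Xi^2$.

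Finally, (2.1) and (2.3) give

$$|m/\sqrt\rho-\tilde u|\le C\sqrt e+C\varepsilon M^2,\qquad|\rho-\tilde\rho|+|p-\tilde p|\le C\varepsilon\sqrt e+C\varepsilon^2e.$$

Together with (2.1), these prove the lemma. ∎

## 3. Acoustic averaging

We follow the filtering method of [Sc]. Let $P_\lambda$ be the orthogonal projection onto $\ker(L-i\lambda)$. A *trigonometric polynomial* is a finite sum $R(\tau)=\sum_\lambda e^{-i\lambda\tau}R_\lambda$ over real $\lambda$. Let $\mathcal M$ denote the long-time mean in $\tau$, and put

$$\mathcal AR=\mathcal M[S(-\tau)R(\tau)]=\sum_\lambda P_\lambda R_\lambda .$$

Then $\|\mathcal AR\|\le\sup_\tau\|R(\tau)\|$. Also $\mathcal A(\partial_\tau+L)R=0$ if the $R_\lambda$ lie in the domain of $L$.

For finite-mode $Z$, write $V=S(\tau)Z=(q,v,0)$. Then $\partial_\tau q=-\operatorname{div}v$, $\partial_\tau v=-\nabla q$, and $v$ is a tangent gradient. This gives the following identities (compare [LM]):

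$$\operatorname{div}(qv)=-\tfrac12\partial_\tau(q^2+|v|^2),\qquad\operatorname{div}(v\otimes v)=\tfrac12\nabla(|v|^2-q^2)-\partial_\tau(qv),\tag{3.1}$$

$$B(V,V)=\big(-\tfrac12\partial_\tau(\kappa q^2+|v|^2),\ \tfrac12\nabla|v|^2,\ 0\big).\tag{3.2}$$

With $A=\overline W+\mathbf F=(F,U,\beta)$ and $V'=S(\tau)Z'$, define

$$K(t)Z=\mathcal A\big[B(A(t),V)+B(V,A(t))\big],\qquad Q(Z,Z')=(1-P_0)\mathcal AB(V,V').$$

Both operators preserve finite-mode fields. By (3.2), (1.6) and $\int U\cdot\nabla F=0$,

$$\mathcal AB(V,V)=Q(Z,Z),\qquad P_0\big[\partial_t\overline W+B(A,A)\big]=0.\tag{3.3}$$

The **resonant acoustic equation** is

$$\partial_tZ+K(t)Z+Q(Z,Z)=0.\tag{3.4}$$

**Lemma 2.** *The operator $K(t)$ preserves each eigenspace of $L$ and is skew-symmetric. If $\Omega$ is nonresonant, then $Q=0$. In that case, for $Z_0\in X^r$, equation (3.4) has a unique solution on $[0,T_{\max})$, and $\|P_\omega Z(t)\|$ is constant for every $\omega$.*

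*Proof.* The first assertion holds because $A$ does not depend on $\tau$. Since $U$ is solenoidal and tangent,

$$\langle KZ,Z\rangle=\mathcal M\int\big(\kappa Fq\operatorname{div}v+\beta\nabla q\cdot v+qv\cdot\nabla F+v\otimes v:\nabla U\big).$$

The first two terms sum to $-\frac12\partial_\tau(\kappa Fq^2+\beta|v|^2)$, which has mean zero. The last two have mean zero by integration by parts and (3.1). This proves skew-symmetry.

The frequencies of $B(V,V')$ are sums $\omega_i+\omega_j$ with signed indices. On a nonresonant domain none of them equals an $\omega_k$, so $Q=0$. Equation (3.4) then splits into finite-dimensional linear skew-symmetric systems. ∎

**Lemma 3.** *For every $\Omega$ and $Z_0\in X^3$, equation (3.4) has a unique maximal solution*

$$Z\in L^\infty_{\rm loc}([0,T_*);X^3)\cap C([0,T_*);X^2)\cap C^1([0,T_*);X^0),$$

*and $T_*$ obeys the lower bound in Theorem 1(b).*

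*Proof.* By (1.7), $H^2\subset L^\infty$ and $H^1\subset L^4$, we have $\|KZ\|\le C(t)\|Z\|_1$ with $C(t)$ locally bounded, and

$$\|Q(Z,Z')\|\le C\|Z\|_k\|Z'\|_{3-k},\qquad k=0,1,2.\tag{3.5}$$

We extend $K$ and $Q$ by continuity. Integrating by parts in $x$ and $\tau$, and using $\operatorname{div}v'=-\partial_\tau q'$, gives

$$\langle Q(Z,Z'),Z'\rangle=-\tfrac12\mathcal M\int(\gamma q'^2+|v'|^2)\operatorname{div}v.$$

Therefore

$$|\langle Q(Z,Z'),Z'\rangle|\le C\|Z\|_3\|Z'\|^2.\tag{3.6}$$

Since $Q$ maps modes with frequencies $\omega,\omega'$ to modes with frequency $\omega+\omega'$, it obeys the Leibniz rule

$$LQ(Z,Z')=Q(LZ,Z')+Q(Z,LZ').$$

This lets us differentiate without producing boundary terms. For finite-mode $Z$,

$$L^3Q(Z,Z)=Q(Z,L^3Z)+3Q(LZ,L^2Z)+3Q(L^2Z,LZ)+Q(L^3Z,Z).$$

Apply (3.6) to the first term and (3.5) to the others. This gives $|\langle L^3Q(Z,Z),L^3Z\rangle|\le C\|Z\|_3^3$. By Lemma 2, $\langle L^3KZ,L^3Z\rangle=0$.

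The spectral Galerkin approximations therefore satisfy $\frac d{dt}\|Z\|_3\le C\|Z\|_3^2$, with $C=C(\Omega,\gamma)$. For $T<\min\{T_{\max},1/(C\|Z_0\|_3)\}$ they are bounded in $X^3$ on $[0,T]$, and their time derivatives are bounded in $X^0$. By Arzelà–Ascoli, a subsequence converges in $C([0,T];X^2)$ to a solution.

For uniqueness, write $Q(Z,Z)-Q(Z',Z')=Q(Z,Z-Z')+Q(Z-Z',Z')$. Then estimate $\|Z-Z'\|^2$ by (3.6), (3.5) and Gronwall's lemma. ∎

**Lemma 4 (correctors).** *Let $R(t,\tau)$ be a real trigonometric polynomial with coefficients in $C([0,T];L^2)$.*

*(i) For each $\delta>0$ there is a real trigonometric polynomial $Y$, whose coefficients are smooth on $[0,T]\times\overline\Omega$ and have tangent velocity, such that*

$$\sup_{t,\tau}\big\|(\partial_\tau+L)Y+R-S(\tau)\mathcal AR\big\|\le\delta .$$

*(ii) Suppose that the $R_\lambda$ are smooth and $\mathcal AR=0$. If $\Omega$ is a box, suppose also that they lie in the span of finitely many $\phi_j$. Then one can take $\delta=0$, with $P_\lambda Y_\lambda=0$ for every $\lambda$.*

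*Proof.* We need $(L-i\lambda)Y_\lambda=f_\lambda:=-(1-P_\lambda)R_\lambda$, approximately in (i) and exactly in (ii). We choose $Y_{-\lambda}=\overline{Y_\lambda}$.

(i) Consider the image under $L-i\lambda$ of the smooth triples with tangent velocity. It contains every $\phi_j$ with $\omega_j\ne\lambda$. If $\lambda\ne0$, it also contains the smooth elements of $\ker L$, which are dense in $\ker L$. So it is dense in the range of $1-P_\lambda$. A partition of unity in $t$ completes the proof.

(ii) The spectrum of $L$ is a discrete set. Hence $L-i\lambda$ has a bounded inverse on the range of $1-P_\lambda$, and this defines $Y_\lambda=(q,u,b)$. In the finite-mode case, smoothness is clear.

For smooth $\Omega$, write $f_\lambda=(f_1,f_2,f_3)$. If $\lambda\ne0$, then

$$(\Delta+\lambda^2)q=\operatorname{div}f_2+i\lambda f_1,\qquad\partial_nq=f_2\cdot n,\qquad i\lambda u=\nabla q-f_2,\qquad -i\lambda b=f_3 .$$

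If $\lambda=0$, then $\nabla q=f_2$, $u=\nabla\Delta_N^{-1}f_1$ and $b=0$, where $\Delta_N$ is the Neumann Laplacian. Elliptic regularity, applied also to time derivatives, gives smoothness. ∎

## 4. Proof of Theorem 1

Let $Z^N$ be the truncation of $Z$ to frequencies $|\omega_j|\le N$, where $N\geq2$. Put $V=S(\tau)Z^N(t)$ and

$$R=\partial_t\overline W+\partial_tV+B(A+V,A+V).$$

By (3.3), (3.4) and Lemma 2,

$$\mathcal AR=\partial_tZ^N+KZ^N+Q(Z^N,Z^N)=Q(Z^N,Z^N)-\big(Q(Z,Z)\big)^N=:r_N .$$

Take $Y$ from Lemma 4(i), and set

$$W^\varepsilon(t)=\overline W(t)+V(t,t/\varepsilon)+\varepsilon Y(t,t/\varepsilon).$$

We have $L\overline W=0$ and $(\partial_\tau+L)V=0$. So, for fixed $N$ and $\delta$,

$$G_\varepsilon(W^\varepsilon)=\big[R+(\partial_\tau+L)Y\big](t,t/\varepsilon)+O(\varepsilon)\quad\text{in }L^\infty .\tag{4.1}$$

This residual is bounded in $L^\infty$ uniformly in $\varepsilon$. Its $L^2(\Omega)$ norm is at most $\|r_N(t)\|+\delta+O(\varepsilon)$.

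Apply Lemma 1, and let first $\varepsilon\to0$ and then $\delta\to0$. The norms of $Y$ enter the exponent only multiplied by $\varepsilon$, so no small-divisor estimate is needed. We obtain

$$\limsup_{\varepsilon\to0}\Delta_\varepsilon(T)\le C\Big(\Xi_N+\Xi_N^2+\sup_{t\le T}\|Z-Z^N\|\Big),\tag{4.2}$$

where

$$\Xi_N=e^{C\Lambda_N}\Big(\|Z_0-Z^N(0)\|+\sup_{t\le T}\|r_N\|\Big),\qquad\Lambda_N=\sup_{t\le T,\ \tau}\|\nabla S(\tau)Z^N(t)\|_\infty .$$

The constant $C$ does not depend on $N$.

**Case (b).** Here $\Lambda_N\le C\sup_{t\le T}\|Z\|_3$. Also $Z^N\to Z$ in $C([0,T];X^2)$, so $r_N\to0$ uniformly by (3.5). Let $N\to\infty$ in (4.2).

**Case (a).** Here $r_N=0$. By Lemma 2, $\|Z-Z^N\|\le N^{-5/2}\|Z_0\|_{5/2}$.

Split $Z^N$ into $O(\log N)$ dyadic frequency blocks $Z_k$. Agmon's inequality $\|f\|_\infty\le C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}$ and (1.7) give $\|\nabla S(\tau)Z_k\|_\infty\le C\|Z_k\|_{5/2}$. By Cauchy–Schwarz and Lemma 2, $\Lambda_N\le C\sqrt{\log N}\,\|Z_0\|_{5/2}$. Thus

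$$\Xi_N\le Ce^{C\sqrt{\log N}}N^{-5/2}\to0.$$

**The rate.** Under the hypotheses of (1.8), $Z=Z^N$ for some $N$, and $r_N=0$. Use Lemma 4(ii) in place of (i). Then (4.1) is $O(\varepsilon)$, and Lemma 1 gives (1.8). ∎

## 5. Proof of Theorem 2

Privat and Sigalotti [PS] proved generic nonresonance for Dirichlet eigenvalues. We need a statement about square roots of Neumann eigenvalues, and we use a second variation of the domain.

The embeddings form an open subset of a Fréchet space, hence a Baire space. Each $\omega_j$ depends continuously on $h$. So it suffices to exclude that a fixed relation $\omega_i+\omega_j=\omega_k$ holds on a nonempty open set $\mathcal O$ of embeddings.

Suppose it does, and rename the three frequencies $k_1,k_2,k_3$, so that $k_1+k_2=k_3$. Multiplicities are upper semicontinuous. After shrinking $\mathcal O$, the three eigenvalues therefore have constant multiplicity. Along smooth deformations within $\mathcal O$, these eigenvalues and their spectral projections vary smoothly. In particular, every normalized eigenfunction extends to a smooth family of normalized eigenfunctions.

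We use two standard facts. The subscript $T$ denotes tangential derivatives.

*Shape derivatives* [He]. Deform $\Omega$ with normal speed $\zeta\in C^\infty(\partial\Omega)$. For a smooth family of normalized Neumann eigenpairs $(k^2,\psi)$, the derivatives satisfy

$$(\Delta+k^2)\psi'=-(k^2)'\psi,\qquad\partial_n\psi'=\operatorname{div}_T(\zeta\nabla_T\psi)+k^2\zeta\psi,\tag{5.1}$$

$$(k^2)'=\int_{\partial\Omega}\zeta\,\big(|\nabla_T\psi|^2-k^2\psi^2\big).\tag{5.2}$$

*The Neumann-to-Dirichlet map.* Let $E$ be the eigenspace of $k^2$. Given $g$, let $w\perp E$ be the unique function with $(\Delta+k^2)w\in E$ and $\partial_nw=g$. Put $\mathcal Ng=w|_{\partial\Omega}$. Then $\mathcal N$ is a classical pseudodifferential operator of order $-1$ with principal symbol $|\xi|^{-1}$. See [Ta, Ch. 7, §11]; the term $k^2$ and the finite-dimensional correction do not affect the principal symbol.

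**Step 1: first variation.** Let $\psi_a$ be real normalized eigenfunctions for $k_a^2$. Put $(c_1,c_2,c_3)=(k_1^{-1},k_2^{-1},-k_3^{-1})$. Differentiate $k_1+k_2=k_3$ and use (5.2). Since $\zeta$ is arbitrary,

$$\sum_ac_a\big(|\nabla\psi_a|^2-k_a^2\psi_a^2\big)=0\quad\text{on }\partial\Omega.\tag{5.3}$$

This holds for every domain in $\mathcal O$.

**Step 2: second variation.** Differentiate (5.3) along the deformation. By (5.1), modulo traces of eigenfunctions for $k_a^2$,

$$\psi_a'|_{\partial\Omega}=\mathcal N_a\big(\operatorname{div}_T(\zeta\nabla_T\psi_a)+k_a^2\zeta\psi_a\big).$$

The terms containing $c_a'$, $k_a'$ or those eigenfunctions lie in a finite-dimensional space independent of $\zeta$. The motion of the boundary contributes $\zeta$ times a fixed smooth function. Since $\partial_n\psi_a=0$, we conclude that an operator of the form

$$\zeta\longmapsto\sum_ac_a\nabla_T\psi_a\cdot\nabla_T\,\mathcal N_a\operatorname{div}_T(\zeta\nabla_T\psi_a)+(\text{an operator of order}\le0)\,\zeta$$

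has finite rank. It is therefore compact from $H^1$ to $L^2$, so its principal symbol of order one vanishes:

$$\sum_ac_a(\xi\cdot\nabla_T\psi_a)^2=0\quad\text{for every tangent vector }\xi .$$

Summing over an orthonormal tangent frame gives $\sum c_a|\nabla_T\psi_a|^2=0$. Put $f_a=\sqrt{k_a}\,\psi_a$. Together with (5.3), we find on $\partial\Omega$

$$f_3^2=f_1^2+f_2^2,\qquad|\nabla_Tf_3|^2=\frac{k_3^2}{k_1^2}|\nabla_Tf_1|^2+\frac{k_3^2}{k_2^2}|\nabla_Tf_2|^2 .$$

Where $f_3\ne0$, the first identity and Cauchy–Schwarz give $|\nabla_Tf_3|^2\le|\nabla_Tf_1|^2+|\nabla_Tf_2|^2$. Since $k_3>k_1,k_2$, all three tangential gradients vanish there. Hence $\nabla_T(f_3^2)=0$ everywhere. So $\psi_3$ is locally constant on the boundary, for every domain in $\mathcal O$.

**Step 3: contradiction.** Differentiate this last property. As $\partial_n\psi_3=0$, the trace of $\psi_3'$ is locally constant. By (5.1), $\partial_n\psi_3'=k_3^2\zeta\psi_3$. So $\zeta\mapsto\mathcal N_3(\zeta\psi_3)$ has finite rank, and its principal symbol $\psi_3/|\xi|$ vanishes.

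Thus $\psi_3=\partial_n\psi_3=0$ on $\partial\Omega$. The extension of $\psi_3$ by zero is then a nonzero $L^2$ eigenfunction of $\Delta$ on $\mathbb R^3$, which is impossible. ∎

## 6. Proof of Theorem 3

The idea is to store the energy lost by the acoustic wave in a Reynolds stress, and to let that stress drive a solenoidal flow. In this section $F=0$ and $\overline W=0$, so $K=0$.

We use the convex integration lemma of Chen, Vasseur and Yu [CVY, Section 3]. It does not involve the pressure law.

**Lemma 5 ([CVY]).** *Let $O\subset\mathbb R\times\mathbb R^3$ be an open cube. Let $\rho>0$, $\bar m$ and a symmetric positive definite $\mathsf R$ be continuous on $\overline O$. Then there are a bounded vector field $w$ and a bounded symmetric traceless tensor $\mathsf U$, both vanishing outside $O$, such that*

$$\operatorname{div}w=0,\qquad\partial_tw+\operatorname{div}\mathsf U=0\qquad\text{in }\mathcal D'(\mathbb R^4),$$

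$$\frac{(\bar m+w)\otimes(\bar m+w)}\rho=\frac{\bar m\otimes\bar m}\rho+\mathsf R+\mathsf U\quad\text{a.e. in }O .$$

Fix a nonzero solenoidal $\xi\in C_c^\infty(\Omega;\mathbb R^3)$. Put $\Sigma=\nabla\xi+\nabla\xi^{\top}$ and $\Psi=\operatorname{div}\Sigma=\Delta\xi$. Then $\operatorname{tr}\Sigma=0$, and $\Psi\ne0$ is solenoidal. Let

$$C_\Psi=\|\Psi\|_\infty+\|\Psi\|_\infty^2+\|\Sigma\|_\infty,\qquad\mathcal I=[0,T+1].$$

### 6.1 From forced acoustic waves to weak solutions

**Proposition 6.** *Let $Z_0\in X^0$, and let $\eta\in C^\infty(\mathcal I)$ satisfy $\eta(0)=0$ and $|\eta|\le1$. Suppose that for each $\delta>0$ there are a smooth finite-mode curve $Z$ on $\mathcal I$ with $\|Z(0)-Z_0\|\le\delta$, and a real scalar trigonometric polynomial $\sigma(t,\tau,x)$ with smooth coefficients, such that, with $(q,v,0)=S(\tau)Z(t)$,*

1. $\partial_tZ+Q(Z,Z)+\mathcal A(0,\nabla\sigma,0)=0$;
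2. $\sigma\ge C_\Psi(|\eta|+|\eta'|)(1+|v|^2)$;
3. $\|Z\|^2+3\int\sigma\,dx\le\|Z_0\|^2+\delta$.

*If $\Omega$ is not smooth, suppose that $\Omega=(0,\pi)^3$ and that $q,\sigma$ are cosine polynomials in $x_1$ alone.*

*Then there are conservative solutions on $(0,T)$ satisfying (1.5) with $W_0=Z_0$, such that $m_\varepsilon\rightharpoonup\eta\Psi$ in $L^2$.*

*Proof.* Fix $\delta$. The constants in $O(\varepsilon)$ may depend on it.

**Corrector.** By (3.1) and (3.2),

$$B(V,V)-\big(0,\operatorname{div}(v\otimes v)+\tfrac\kappa2\nabla q^2,0\big)=(\partial_\tau+L)\big(\tfrac{1-\kappa}2q^2,\ qv,\ 0\big).$$

The right side is annihilated by $\mathcal A$. So condition 1 and Lemma 4(ii) give a smooth $Y=(Y_1,Y_2,0)$, with $Y_2$ tangent, such that

$$\partial_\tau Y_1+\operatorname{div}Y_2=-\partial_tq,\qquad\partial_\tau Y_2+\nabla Y_1=-\partial_tv-\operatorname{div}(v\otimes v)-\nabla\big(\tfrac\kappa2q^2+\sigma\big).\tag{6.1}$$

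Call a symmetric tensor $\mathsf T$ *admissible* if $\mathsf Tn$ is parallel to $n$ on $\partial\Omega$. Such tensors produce no boundary term against tangent test fields. Scalar functions times $\mathsf I$ are admissible, and so is the tensor square of a tangent field.

We have $\int Y_1=0$, and $Y_2$ is the divergence of a trigonometric polynomial with smooth admissible coefficients. For nonzero frequencies, both facts follow from (6.1). For frequency zero, they follow from orthogonality to $\ker L$.

**Subsolution.** With $\tau=t/\varepsilon$, set

$$\rho=1+\varepsilon q+\varepsilon^2Y_1,\qquad\bar m=v+\varepsilon Y_2-\varepsilon^2\nabla\Delta_N^{-1}\partial_tY_1+\eta\Psi,\qquad p=\rho^\gamma/\gamma .$$

Here $\partial_tY_1$ is taken at fixed $\tau$. The field $\bar m$ is tangent, and (6.1) gives $\partial_t\rho+\operatorname{div}\bar m=0$ exactly. Moreover,

$$\varepsilon^{-2}(p-1/\gamma)=\varepsilon^{-1}q+Y_1+\tfrac\kappa2q^2+O(\varepsilon).$$

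Hence the second equation in (6.1) gives

$$\partial_t\bar m+\operatorname{div}\Big(\frac{\bar m\otimes\bar m}\rho+\mathsf R\Big)+\varepsilon^{-2}\nabla p=0,$$

$$\mathsf R=(\sigma+k(t))\mathsf I+v\otimes v-\frac{\bar m\otimes\bar m}\rho-\eta'\Sigma+\mathsf E .$$

The tensor $\mathsf E=O(\varepsilon)$ is smooth and admissible, because the error terms are $\varepsilon\partial_tY_2$ and gradients of $O(\varepsilon)$ functions.

The function $k(t)$ is free. Choose it so that

$$\int\Big(\frac{|\bar m|^2}\rho+\operatorname{tr}\mathsf R+\frac{2c_v}{\varepsilon^2}\big(p-\tfrac1\gamma\big)\Big)dx=\|Z_0\|^2+2\delta\qquad\text{for all }t.\tag{6.2}$$

The left side equals $\|Z\|^2+3\int\sigma+3|\Omega|k+O(\varepsilon)$. By condition 3, $k\ge\delta/(3|\Omega|)+O(\varepsilon)$. Also

$$|v\otimes v-\bar m\otimes\bar m/\rho|\le2|\eta||\Psi||v|+\eta^2|\Psi|^2+O(\varepsilon).$$

Condition 2 now shows that $\mathsf R$ is positive definite for small $\varepsilon$. Finally, (6.2) gives

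$$\int\operatorname{tr}\mathsf R\,dx\le2\delta(1+\|Z_0\|)+O(\varepsilon)\qquad\text{for }0\le t\le\varepsilon^2.\tag{6.3}$$

**Weak solutions.** Cover $(0,T+1)\times\Omega$, up to a null set, by countably many disjoint open cubes of diameter at most $1/l$. Apply Lemma 5 in each cube and add the resulting fields, obtaining $(w_l,\mathsf U_l)$.

The algebraic constraint bounds these fields uniformly in $l$. The field $w_l$ has mean zero on each cube, since each piece is solenoidal and compactly supported. Hence $w_l\rightharpoonup0$ as $l\to\infty$.

Put $m=\bar m+w_l$. Then $(\rho,m)$ solves the mass and momentum equations, including the weak boundary condition, and

$$|m|^2/\rho=|\bar m|^2/\rho+\operatorname{tr}\mathsf R\quad\text{a.e.}$$

By (6.2), the total energy has the same value at almost every time. The entropy is constant, so (1.3) reduces to (1.1).

**Initial data.** As in [CVY], we restart at a good time. As $l\to\infty$,

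$$\int_0^{\varepsilon^2}\!\!\int\frac{|w_l|^2}\rho=\int_0^{\varepsilon^2}\!\!\int\Big(\operatorname{tr}\mathsf R-\frac{2\bar m\cdot w_l}\rho\Big)\longrightarrow\int_0^{\varepsilon^2}\!\!\int\operatorname{tr}\mathsf R .$$

Take $l=l(\varepsilon)$ large, in particular so large that $w_l\rightharpoonup0$ as $\varepsilon\to0$. By (6.3), we can choose a Lebesgue point $t_0\in(0,\varepsilon^2)$ of $t\mapsto m(t)\in L^2$ at which the energy has its constant value and $\|w_l(t_0)\|^2\le C\delta+O(\varepsilon)$. Here $C$ depends only on $\|Z_0\|$.

Translating time by $t_0$ gives a conservative solution. Since $t_0/\varepsilon\le\varepsilon$, its data satisfy

$$\limsup_{\varepsilon\to0}\|W_{0,\varepsilon}-Z_0\|\le C\sqrt\delta+\delta,\qquad\varepsilon\|W_{0,\varepsilon}\|_\infty\to0.$$

Also $m\rightharpoonup\eta\Psi$, because $v(t,t/\varepsilon)\rightharpoonup0$.

By (6.2), the momenta lie in a fixed ball of $L^2$, on which the weak topology is metrizable. Letting $\delta=\delta(\varepsilon)\to0$ slowly enough completes the proof. ∎

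Condition 1 can be met for any smooth finite-mode curve $Z$. Put

$$G=-\partial_tZ-Q(Z,Z),\qquad\sigma_Z=2\times\big(\text{first component of }S(\tau)L^{-1}G\big).\tag{6.4}$$

Then $(0,\nabla\sigma_Z,0)$ is twice the velocity part of $S(\tau)G$. The velocity part of $\phi_j$ is $(\phi_j-\phi_{-j})/2$. Hence $\mathcal A(0,\nabla\sigma_Z,0)=G$, as required. Moreover, $\int\sigma_Z\,dx=0$ and $\|\sigma_Z\|\le2\|L^{-1}G\|$.

### 6.2 The cube: proof of Theorem 3(a)

For a $2\pi$-periodic function $f$ of mean zero, write $f_\mp=f(\tau\mp x_1)$. Define $Jf$ by

$$S(\tau)Jf=\big(f_-+f_+,\ (f_--f_+,0,0),\ 0\big).$$

These are exactly the acoustic fields depending only on $x_1$, and $LJf=-Jf'$.

By (3.2), $B(V,V)$ is orthogonal to every mode depending on $x_2$ or $x_3$. Its pointwise scalar product with $S(\tau)Jg$ is even in $x_1$. When averaging in $(\tau,x_1)$, we may therefore treat $\tau-x_1$ and $\tau+x_1$ as independent variables on the circle. Terms involving both variables vanish, because $f$ and $g$ have mean zero. With a bar denoting the mean on the circle, this gives

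$$\langle Q(Jf,Jf),Jg\rangle=-2(\gamma+1)|\Omega|\,\overline{ff'g},\qquad\langle Jf,Jg\rangle=4|\Omega|\,\overline{fg}.$$

So for $Z=Jf$, equation (3.4) with our datum is Burgers' equation

$$\partial_tf=\alpha f\partial_yf,\qquad\alpha=\tfrac{\gamma+1}2,\qquad f(0,y)=\tfrac12\sin y .$$

Its characteristics are $y=y_0-\frac{\alpha t}2\sin y_0$. Hence $\partial_yf$ first blows up at $t=2/\alpha$, and $T_*=4/(\gamma+1)$.

For $t>T_*$, the entropy solution has a stationary shock at $y=0$. Its states are $\pm\frac12\sin y_*$, where $y_*\in(0,\pi)$ solves $y_*=(t/T_*)\sin y_*$. Thus the energy loss

$$\ell(t)=\|Z_0\|^2-\|Jf(t)\|^2$$

is nondecreasing, zero for $t\le T_*$, and positive for $t>T_*$.

Extend $\ell$ by zero to $t<0$. Convolve it with a smooth probability density supported in $[0,1]$ and positive on $(0,1)$. The result $\ell_1$ is smooth and nondecreasing, satisfies $0\le\ell_1\le\ell$, and is positive for $t>T_*$. Put $\eta=c\int_0^t\ell_1$. For small $c>0$, on $\mathcal I$ we have

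$$|\eta|\le1,\qquad5C_\Psi(|\eta|+|\eta'|)\le\frac{\ell_1}{3|\Omega|}.$$

Let $f^\nu$ be the smooth solution of $\partial_tf=\alpha f\partial_yf+\nu\partial_y^2f$ with the same datum. The maximum principle gives $|f^\nu|\le\frac12$ and $\partial_yf^\nu\ge-\frac12$. As $\nu\to0$, $f^\nu$ converges to the entropy solution in $C(\mathcal I;L^2)$ [Da, Ch. 6]. Given $\delta$, choose $\nu$ so that

$$\|Jf^\nu\|^2+\ell+9\nu|\Omega|\le\|Z_0\|^2+\delta\quad\text{on }\mathcal I.$$

Let $Z$ be the truncation of $Jf^\nu$ to frequencies at most $N$. As $N\to\infty$, (6.4) gives, uniformly,

$$\sigma_Z\longrightarrow2\nu\big(\partial_yf^\nu(t,\tau-x_1)+\partial_yf^\nu(t,\tau+x_1)\big)\ge-2\nu .$$

For large $N$ we therefore have $\sigma_Z\ge-3\nu$, $|v|\le2$ and $Z(0)=Z_0$. Then

$$\sigma=\sigma_Z+3\nu+\frac{\ell_1(t)}{3|\Omega|}$$

satisfies conditions 1–3, and Proposition 6 applies. ∎

### 6.3 Rough data: proof of Theorem 3(b)

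Now $Q=0$. Fix $a\in(r,1)$. By Weyl's law, for every $k\ge k_0$ there is a frequency $\omega_{j_k}\in[2^k,2^{k+1})$. Put

$$Z_0=\sum_{k\ge k_0}2^{-ak}(e_{j_k},0,0)\in X^r .$$

Since $L^2$ acts on the $k$-th term as $-\omega_{j_k}^2$, we have for $0<h\le1$

$$\|Z_0\|^2-\|e^{hL^2}Z_0\|^2\ge ch^a,\qquad\|e^{hL^2}Z_0\|_1\le Ch^{(a-1)/2}.\tag{6.5}$$

For $0<c_1\le1/(T+2)$ and $t_1\in(0,1]$, set

$$h(t)=\big(c_1(t+t_1)\big)^{2/(1-a)},\qquad\lambda(t)=c_1h(t)^a .$$

Then $h\le1$ on $\mathcal I$, and $h'=\frac{2c_1}{1-a}h^{(1+a)/2}$. Let $Z(t)$ be the truncation of $e^{h(t)L^2}Z_0$ to frequencies at most $N$. By (6.4) and (6.5),

$$\|\sigma_Z\|\le2h'\,\|e^{hL^2}Z_0\|_1\le C\lambda,$$

with $C$ independent of $c_1$, $t_1$ and $N$. Define

$$\sigma=\frac{(\sigma_Z+2\lambda)^2}{4\lambda}+\lambda(1+|v|^2)=\sigma_Z+\frac{\sigma_Z^2}{4\lambda}+\lambda(2+|v|^2).$$

We check the three conditions of Proposition 6.

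*Condition 1.* The frequencies of $\sigma-\sigma_Z$ are zero or sums of two signed acoustic frequencies. By nonresonance, none is an $\omega_j$. Gradients are orthogonal to $\ker L$. Hence $\mathcal A(0,\nabla(\sigma-\sigma_Z),0)=0$.

*Condition 3.* We have $3\int\sigma\le C\lambda=Cc_1h^a$. Fix $c_1$ so small that this is at most $ch^a$. Then (6.5) gives $\|Z\|^2+3\int\sigma\le\|Z_0\|^2$.

*Condition 2.* We have $\sigma\ge\lambda(1+|v|^2)$ and $\lambda\ge c_1(c_1t)^{2a/(1-a)}$. So we may take $\eta=c_2t^n$, with an integer $n\ge1+2a/(1-a)$ and a small $c_2>0$ independent of $t_1$ and $N$.

Finally, $Z(0)\to Z_0$ as $t_1\to0$ and $N\to\infty$. Proposition 6 completes the proof. ∎
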